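\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
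\newcommand{\pM}{{\p M}}
\newcommand{\AS}{\alpha_{\rm AS}}

\begin{document}

\title[APS index with non-compact boundary: a short proof]{A short proof of the Braverman--Shi index theorem for manifolds with non-compact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Braverman and Shi showed that the APS index of a strongly Callias-type operator on an even-dimensional essentially cylindrical manifold differs from the integral of the Atiyah--Singer integrand by an invariant of the boundary. We derive their theorem directly from finite propagation speed and the local index theorem on closed manifolds. The main observation is that, once the boundary is capped off, the two Laplacians of the operator coincide outside of a compact set. The proof uses neither the Atiyah--Patodi--Singer index theorem, nor $\eta$-invariants, nor the general theory of elliptic boundary value problems.
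\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In \cite{BS} Braverman and Shi considered the Atiyah--Patodi--Singer (APS) boundary value problem for strongly Callias-type operators on even-dimensional manifolds with non-compact boundary. Their main theorem, \cite[Theorem~3.4]{BS}, isolates the contribution of the boundary to the index. It is the basis for their definition of the \emph{relative $\eta$-invariant}, which was studied further by Shi \cite{Shi}. In this note we give a short and self-contained proof of this theorem.

The statement and the plan of the proof are as follows.

\subsection{The theorem of Braverman and Shi}\label{SS:Ithm}
Let $M$ be a complete even-dimensional manifold with boundary $N_0\sqcup N_1$ which, outside of a compact set, is a cylinder $[0,\varepsilon]\times N$. Let $\DD=D+\Psi$ be a graded strongly Callias-type operator which is product near $\pM$ and on this cylinder. Write $\DD^+_B$ for the APS boundary value problem and $\AS(\DD^+)$ for the Atiyah--Singer integrand. The theorem asserts that
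\begin{equation}\label{E:Idefect}
	\ind\DD^+_B\ -\ \int_M\AS(\DD^+)
\end{equation}
\emph{is determined by the restriction of $\DD^+$ to the boundary}, cf.\ Theorem~\ref{T:main}. No bounds on the geometry of $N$ are assumed, and $\Psi$ may grow arbitrarily slowly. So the heat operator need not be of trace class.

\subsection{The original proof}\label{SS:Ioriginal}
Braverman and Shi glue two manifolds with the same boundary and apply a splitting theorem, which rests on the theory of elliptic boundary conditions for non-compact boundaries built in \cite{BSodd}. To find the index on the glued manifold, they deform the operator near a compact hypersurface and split a second time. The non-compact piece is then handled by a vanishing theorem and the compact piece by the APS index theorem \cite{APS}. Finally, a reflection shows that the resulting $\eta$-invariant is zero.

\subsection{The present proof}\label{SS:Ipresent}
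We keep the idea of gluing and replace the analysis by two direct arguments.

First, a $2\times2$ matrix of cut-off functions reduces the effect of gluing to the equations $u'+\lambda u=w$ on an interval, cf.\ Proposition~\ref{P:splitting}. This also proves that the APS problem is Fredholm.

Second, on the glued manifold the axes of the cylinders define a unit 1-form $\xi$ outside of a compact set, and the Clifford multiplication $c(\xi)$ commutes with $\DD^2$. In other words, \emph{$c(\xi)$ identifies $\DD^-\DD^+$ with $\DD^+\DD^-$ at infinity}. Hence, if $f\ge0$ is an even function with compactly supported Fourier transform, the two components of $f(\DD)$ differ by a trace class operator. An elementary inequality shows that the trace of this difference is $f(0)\ind\DD^+$, and the local index theorem evaluates it, cf.\ Proposition~\ref{P:index}. There is no second cut, so no boundary term appears.

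No result of \cite{BS} or \cite{BSodd} is used in the proof.

\subsection{Related work}\label{SS:Irelated}
The matrix of cut-off functions is due to Bunke \cite{Bunke95}. Fries \cite[\S2.2]{Fries} pointed out that, together with a computation on a cylinder, it gives the splitting theorem for a compact hypersurface. Proposition~\ref{P:splitting} adapts this argument to a non-compact one. The relative index formulas of \cite{GL,BB,Bandara,Fries} compare operators which agree outside of compact sets. They do not apply directly to \eqref{E:Idefect}, since two manifolds with the same boundary may differ along the whole cylinder.

Expressing an index by the trace of a difference is a classical idea, cf.\ \cite{BGGSS,BMS,Bunke92}. Lemma~\ref{L:trace} is a form of Krein's trace formula for discrete spectra (compare \cite{Kato}), and its proof is an application of Ky Fan's maximum principle \cite{Fan}. The use of functions with compactly supported Fourier transform goes back to Cheeger, Gromov and Taylor \cite{CGT}. What we add is the application of these tools to the pair $\DD^-\DD^+$, $\DD^+\DD^-$ on the glued manifold.

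\section{Callias-type operators and the APS boundary value problem}\label{S:setting}

In this section we fix the notation, state the classical results on which we rely, and compare the APS index with an index on a manifold without boundary.

\subsection{Strongly Callias-type operators}\label{SS:Callias}
Let $M$ be a complete Riemannian manifold, possibly with boundary. Let $E=E^+\oplus E^-$ be a $\ZZ_2$-graded Dirac bundle over $M$, with odd Clifford multiplication $c$, even connection $\n$, and Dirac operator $D$. Let $\Psi$ be an odd self-adjoint bundle map which anticommutes with $c$, and set $\DD:=D+\Psi$. Then
\begin{equation}\label{E:square}
	\DD^2\ =\ D^2+V,\qquad V\ :=\ \Psi^2+[D,\Psi]_+,
\end{equation}
and $V$ is a bundle map. The operator $\DD$ is of \emph{strongly Callias type} if, for every $R>0$, the inequality $\Psi^2-\big|[D,\Psi]_+\big|\ge R$ holds outside of a compact set. We write $\DD^\pm$ for the restriction of $\DD$ to sections of $E^\pm$. The \emph{maximal domain} of $\DD^+$ consists of all $u\in L^2$ such that $\DD^+u\in L^2$ in the sense of distributions on the interior of $M$. All domains carry the graph norm.

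\begin{remark}\label{R:grading}
We allow an arbitrary grading, as in \cite[\S2.4]{BS}, and not only the one given by the volume element. This generality is needed, because in even dimensions $\Psi$ commutes with the volume element.
\end{remark}

\subsection{Finite propagation speed}\label{SS:propagation}
Let $T$ be a formally self-adjoint Dirac-type operator on a complete manifold without boundary. By Chernoff's theorem \cite{Chernoff}, $T$ is essentially self-adjoint on $C_c^\infty$, and for $u\in C^\infty_c$ the section $e^{i\tau T}u$ is smooth and is supported within distance $|\tau|$ from $\supp u$. If $f$ is a Schwartz function, then $f(T)$ has a smooth kernel $f(T)(x,y)$ by elliptic regularity. Hence, if $\chi$ is the characteristic function of a compact set $L$, then $\chi f(T)\chi$ is of trace class and its trace is $\int_L\tr f(T)(x,x)\,dx$.

Let $T_1$ and $T_2$ be two such operators. Suppose that a unitary bundle isomorphism $\Phi$, covering an isometry defined on an open set $O$, satisfies $\Phi T_1^2=T_2^2\Phi$. Let $f$ be an even Schwartz function with $\supp\hat f\subset[-\delta,\delta]$. If $u\in C_c^\infty$ and the closed $\delta$-neighborhood of $\supp u$ lies in $O$, then
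\begin{equation}\label{E:locality}
	\Phi f(T_1)u\ =\ f(T_2)\Phi u.
\end{equation}
Indeed, for $|\tau|\le\delta$ both $\Phi\cos(\tau T_1)u$ and $\cos(\tau T_2)\Phi u$ solve $\ddot w+T_2^2w=0$ with the same initial data. They are equal by conservation of energy, and $f(T_i)=\frac1{2\pi}\int\hat f(\tau)\cos(\tau T_i)\,d\tau$.

\subsection{The local index theorem}\label{SS:local}
For a graded Dirac bundle over a manifold of even dimension $n$, the \emph{Atiyah--Singer integrand} $\AS$ is the top degree component of $(2\pi i)^{-n/2}\hat A(M)\,{\rm ch}(E/S)$. We regard it as a density, so that orientations play no role. It does not involve $\Psi$. The local index theorem, cf.\ \cite[\S4.1]{BGV}, states that on a \emph{closed} manifold
\begin{equation}\label{E:local}
	\lim_{s\downarrow0}\ \str e^{-sD^2}(x,x)\,dx\ =\ \AS(x),\qquad\text{uniformly in }x.
\end{equation}

The growth of the potential enters through the following well-known fact.

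\begin{lemma}\label{L:compact}
Let $T$ be as in Subsection~\ref{SS:propagation}. Suppose that $\|Tu\|^2\ge(Vu,u)$ for all $u\in C_c^\infty$, where $V$ is a self-adjoint bundle map whose lowest eigenvalue tends to $+\infty$ at infinity. Then the inclusion $\dom T\hookrightarrow L^2$ is compact. In particular, $T$ has discrete spectrum.
\end{lemma}

\begin{proof}
There is $R_0\ge0$ such that $V\ge-R_0$ everywhere. If $V\ge R$ outside of a compact set $K_R$, then the integral of $|u|^2$ over the complement of $K_R$ is at most $(\|Tu\|^2+R_0\|u\|^2)/R$. By density, this holds for all $u\in\dom T$. Thus the unit ball of $\dom T$ is uniformly small at infinity. Its restriction to each $K_R$ is precompact in $L^2$ by the elliptic estimate and Rellich's lemma.
\end{proof}

By \eqref{E:square}, the lemma applies to a strongly Callias-type operator $\DD$ on a manifold without boundary. In that case $\DD^+$ is Fredholm on its maximal domain.

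\subsection{Product structure}\label{SS:product}
Let $I$ be an interval with coordinate $t$. We say that $\DD$ is \emph{product} on a Riemannian product $I\times O\subset M$ if the graded Hermitian bundle $E$, together with $c$, $\n$ and $\Psi$, is pulled back from $O$. Then $\DD=c(dt)(\p_t+\hat\AAA)$, where $\hat\AAA$ is an even formally self-adjoint operator on $O$ which anticommutes with $c(dt)$. Therefore
\begin{equation}\label{E:commute}
	\DD^2\ =\ -\p_t^2+\hat\AAA^2,\qquad c(dt)\,\DD^2\ =\ \DD^2\,c(dt).
\end{equation}
Also $\AS=0$ on $I\times O$, since all the curvature forms are pulled back from $O$.

\subsection{The APS boundary condition}\label{SS:APS}
Suppose that $\DD$ is product on a collar $[0,2r)\times\pM$. The component $\AAA$ of $\hat\AAA$ acting on $E^+|_\pM$ is the \emph{restriction of $\DD^+$ to the boundary}. If $A$ is the restriction of $D^+$, then $\AAA^2=A^2+V|_\pM$ by \eqref{E:square} and \eqref{E:commute}. So Lemma~\ref{L:compact} provides an orthonormal basis $\{\bfu_j\}$ of $L^2(\pM,E^+)$ with $\AAA\bfu_j=\lambda_j\bfu_j$.

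For $L^2$-sections $u=\sum u_j(t)\bfu_j$ and $w=\sum w_j(t)\bfu_j$ on the collar, the equation $\DD^+u=c(dt)w$ is equivalent to the system
\begin{equation}\label{E:ODE}
	u_j'+\lambda_ju_j\ =\ w_j\qquad\text{for all }j.
\end{equation}
Here we use that $\bfu_j$ is a limit of compactly supported smooth sections in the graph norm of $\AAA$. In particular, the values $u_j(t)$ are bounded functionals on the maximal domain. The \emph{APS boundary value problem} $\DD^+_B$ is the restriction of $\DD^+$ to those $u$ in the maximal domain for which
\begin{equation}\label{E:APS}
	u_j(0)\ =\ 0\qquad\text{whenever }\lambda_j\ge0.
\end{equation}

\begin{remark}\label{R:domain}
In \cite{BS} this condition is written as $u|_\pM\in B:=H^{1/2}_{(-\infty,0)}(\AAA)$, which means \eqref{E:APS} together with $\sum_{\lambda_j<0}|\lambda_j||u_j(0)|^2<\infty$. The latter is automatic. Indeed, after multiplying $u$ by a cut-off function of $t$ we have $u_j(0)=-\int_0^re^{\lambda_jt}w_j\,dt$, so $2|\lambda_j||u_j(0)|^2\le\|w_j\|^2$ for $\lambda_j<0$. The index in \cite{BS} is the Fredholm index of $\DD^+_B$, with the cokernel written as the kernel of the adjoint operator.
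\end{remark}

\subsection{Splitting of the index}\label{SS:splitting}
Let $\DD$ be a strongly Callias-type operator on a complete manifold $Z$ without boundary. Suppose that $Z=M\cup Y$, where $M$ and $Y$ meet along their common boundary. Suppose also that $\DD$ is product on a neighborhood $(-2r,2r)\times\pM$ of this hypersurface, with $t\ge0$ on $M$. Set
\[
	C\ :=\ [0,r]\times\pM,\qquad Y_r\ :=\ Y\cup C,
\]
so that $M\cup Y_r=Z$ and $M\cap Y_r=C$. At $t=r$ we use the boundary condition
\begin{equation}\label{E:dual}
	u_j(r)\ =\ 0\qquad\text{whenever }\lambda_j<0.
\end{equation}
Let $P_Z$, $P_M$, $P_{Y_r}$, $P_C$ denote the operator $\DD^+$ on the indicated manifold. In each case the domain is the maximal one, subject to \eqref{E:APS} if there is a boundary at $t=0$ and to \eqref{E:dual} if there is a boundary at $t=r$. Thus $P_M=\DD^+_B$.

\begin{proposition}\label{P:splitting}
The operators $P_M$ and $P_{Y_r}$ are Fredholm and
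\[
	\ind P_M\ +\ \ind P_{Y_r}\ =\ \ind P_Z.
\]
\end{proposition}

\begin{proof}
The unique solution of \eqref{E:ODE}, \eqref{E:APS}, \eqref{E:dual} on $[0,r]$ is
\[
	u_j(t)=\int_0^te^{\lambda_j(s-t)}w_j(s)\,ds\quad(\lambda_j\ge0),\qquad
	u_j(t)=-\int_t^re^{\lambda_j(s-t)}w_j(s)\,ds\quad(\lambda_j<0).
\]
Both exponentials are at most $1$, so $\|u_j\|\le r\|w_j\|$. Hence $P_C$ is invertible, and $P_Z\oplus P_C$ is Fredholm of index $\ind P_Z$.

Choose smooth real functions $a,b$ on $Z$ with $a^2+b^2=1$, depending only on $t$ on $C$, such that $a=1$ on $Y$ and for $0\le t\le r/3$, while $b=1$ on $M\setminus C$ and for $2r/3\le t\le r$. Define
\[
	U:\ L^2(M)\oplus L^2(Y_r)\ \to\ L^2(Z)\oplus L^2(C),\qquad
	U(u,v)\ :=\ (bu+av,\ au-bv),
\]
where the products are extended by zero or restricted as appropriate. This operator is unitary, and its inverse is given by the same formula. The second component of $U(u,v)$ equals $u$ near $t=0$ and $-v$ near $t=r$. Since $da$ and $db$ are bounded, it follows that $U$ is an isomorphism of $\dom(P_M\oplus P_{Y_r})$ onto $\dom(P_Z\oplus P_C)$. By the Leibniz rule,
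\[
	\big[(P_Z\oplus P_C)\,U-U\,(P_M\oplus P_{Y_r})\big](u,v)\ =\ c(dt)\,(b'u+a'v,\ a'u-b'v).
\]
The sections $a'u$, $b'u$, $a'v$, $b'v$ are supported in $\{r/3\le t\le2r/3\}$. Extended by zero, they are elements of $\dom P_Z$ which depend boundedly on $(u,v)$. By Lemma~\ref{L:compact}, the right hand side is a compact operator from $\dom(P_M\oplus P_{Y_r})$ to $L^2$. So $P_M\oplus P_{Y_r}$ is also Fredholm of index $\ind P_Z$.
\end{proof}

\section{The index of operators which are locally product at infinity}\label{S:index}

In this section $\DD$ is a strongly Callias-type operator on a complete manifold $Z$ without boundary. We compute its index under the following assumption.

\begin{definition}\label{D:locprod}
The operator $\DD$ is \emph{locally product at infinity} if there exist a compact set $K\subset Z$ and a 1-form $\xi$ on $Z\setminus K$ such that every point of $Z\setminus K$ has a neighborhood $I\times O$ on which $\DD$ is product and $\xi=dt$.
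\end{definition}

In this case $\AS$ vanishes outside of $K$.

\begin{proposition}\label{P:index}
If $\dim Z$ is even and $\DD$ is locally product at infinity, then
\[
	\ind\DD^+\ =\ \int_Z\AS(\DD^+).
\]
\end{proposition}

The next two lemmas provide a substitute for the McKean--Singer formula. We write $x_+:=\max(x,0)$. If $S\ge0$ is a compact operator and $\mu>0$, then $(S-\mu)_+$ has finite rank.

\begin{lemma}\label{L:trace}
Let $S_0,S_1\ge0$ be compact operators on a separable Hilbert space such that $S_0-S_1$ is of trace class. If\/ $\Tr(S_0-\mu)_+-\Tr(S_1-\mu)_+\to m$ as $\mu\downarrow0$, then $\Tr(S_0-S_1)=m$.
\end{lemma}

\begin{proof}
Let $G$ be the orthogonal projection onto a finite dimensional subspace of $\ker S_0$, and consider the finite rank projection $F:=G+\mathbf 1_{(\mu,\infty)}(S_0)$. Then
\[
	\Tr F(S_0-\mu)\ =\ \Tr(S_0-\mu)_+-\mu\rank G,\qquad
	\Tr F(S_1-\mu)\ \le\ \Tr(S_1-\mu)_+,
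\]
where the inequality holds because $S_1-\mu\le(S_1-\mu)_+$. Subtracting, we get
\[
	\Tr F(S_0-S_1)\ \ge\ \Tr(S_0-\mu)_+-\Tr(S_1-\mu)_+-\mu\rank G.
\]
Let $\mu\downarrow0$, and then let $G$ increase to the projection onto $\ker S_0$. Then $F$ increases strongly to the identity, and we obtain $\Tr(S_0-S_1)\ge m$. Interchanging $S_0$ and $S_1$ gives the opposite inequality.
\end{proof}

Let $L$ denote the closed $1$-neighborhood of $K$. It is compact, since $Z$ is complete.

\begin{lemma}\label{L:McKeanSinger}
Suppose $\DD$ is locally product at infinity. If $f\ge0$ is an even Schwartz function with $\supp\hat f\subset[-1,1]$, then
\begin{equation}\label{E:McKeanSinger}
	f(0)\,\ind\DD^+\ =\ \int_L\str f(\DD)(x,x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\xi$ in any way to a \emph{measurable} unit 1-form on $Z$. Then $J:=c(\xi)$ is an odd unitary operator on $L^2(Z,E)$. Let $S_0$ and $S_1$ be the restrictions of $f(\DD)$ and $J^{-1}f(\DD)J$ to $L^2(Z,E^+)$. They are non-negative, and they are compact by Lemma~\ref{L:compact}.

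On $Z\setminus K$ the bundle map $J$ is smooth and commutes with $\DD^2$, cf.\ \eqref{E:commute}. By \eqref{E:locality}, $S_0u=S_1u$ for all $u\in C_c^\infty(Z\setminus L,E^+)$. As $S_0-S_1$ is bounded and self-adjoint, this implies
\[
	S_0-S_1\ =\ \chi S_0\chi-\chi S_1\chi,
\]
where $\chi$ is the characteristic function of $L$. Since $J$ commutes with $\chi$, the two terms on the right are unitarily equivalent to the components of $\chi f(\DD)\chi$ on $E^+$ and on $E^-$. Hence $S_0-S_1$ is of trace class, and its trace is the right hand side of \eqref{E:McKeanSinger}.

On the other hand, $\DD^-\DD^+$ and $\DD^+\DD^-$ have the same non-zero eigenvalues with the same multiplicities. So for $\mu>0$ a cancellation in a finite sum gives
\[
	\Tr(S_0-\mu)_+-\Tr(S_1-\mu)_+\ =\ \big(f(0)-\mu\big)_+\,\ind\DD^+.
\]
By Lemma~\ref{L:trace}, $\Tr(S_0-S_1)=f(0)\ind\DD^+$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:index}}\label{SS:prindex}
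We may assume that $\Psi=0$ near $L$. Indeed, the function $h:=\tr\Psi^2$ tends to $+\infty$ at infinity and is independent of $t$ on every product neighborhood. Replace $\Psi$ by $\kappa(h)\Psi$, where $\kappa:\RR\to[0,1]$ is smooth, vanishes on $(-\infty,1+\max_Lh]$, and equals $1$ near $+\infty$. This changes $\DD$ by a compactly supported bundle map, and it preserves the hypotheses, the index and $\AS$.

Cover $L$ by finitely many small balls $O_i$ on which $\Psi=0$. Each $O_i$, with its graded Dirac bundle, embeds isometrically in a closed manifold with a graded Dirac bundle. (Over a slightly larger ball write $E=S\otimes W$, where $S$ is the spinor bundle and $W$ is a trivial graded bundle with a connection, cf.\ \cite[\S3.3]{BGV}. Then extend the metric and the connection on $W$ from $O_i$ to a sphere.) Let $D_i$ be the Dirac operator on this closed manifold. Choose $\delta\in(0,1]$ such that for every $x\in L$ the closed ball of radius $2\delta$ about $x$ lies in some $O_i$. For such $x$ and $i$, and for every even Schwartz function $f$ with $\supp\hat f\subset[-\delta,\delta]$, equation \eqref{E:locality} gives
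\begin{equation}\label{E:model}
	f(\DD)(x,x)\ =\ f(D_i)(x,x).
\end{equation}

Fix an even smooth function $\rho:\RR\to[0,1]$, supported in $[-\delta/2,\delta/2]$ and equal to $1$ near $0$. For $s>0$ set
\[
	g_s(\lambda)\ :=\ \frac1{\sqrt{2\pi s}}\int_\RR\rho(\tau)\,e^{-\tau^2/2s}\cos(\tau\lambda)\,d\tau,
	\qquad f_s\ :=\ g_s^2.
\]
Both \eqref{E:McKeanSinger} and \eqref{E:model} apply to $f_s$. The difference $e^{-s\lambda^2/2}-g_s(\lambda)$ is the Fourier transform of $(2\pi s)^{-1/2}(1-\rho)e^{-\tau^2/2s}$, which tends to $0$ in the Schwartz space as $s\downarrow0$. Since $|g_s|\le1$, it follows that
\[
	\lim_{s\downarrow0}\ \sup_\lambda\,(1+\lambda^2)^k\big|f_s(\lambda)-e^{-s\lambda^2}\big|\ =\ 0\qquad\text{for every }k.
\]
Thus $f_s(0)\to1$ and, by the Sobolev embedding theorem, the kernel of $f_s(D_i)-e^{-sD_i^2}$ tends to $0$ uniformly. Now \eqref{E:model} and \eqref{E:local} show that $\str f_s(\DD)(x,x)\,dx\to\AS$ uniformly on $L$. Passing to the limit in \eqref{E:McKeanSinger} we obtain $\ind\DD^+=\int_L\AS=\int_Z\AS$. \hfill$\square$

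\section{The index on essentially cylindrical manifolds}\label{S:main}

In this section we state the theorem of Braverman and Shi and deduce it from Propositions~\ref{P:splitting} and~\ref{P:index}.

\subsection{Compatible operators}\label{SS:compatible}
We use the terminology of \cite[\S3.1]{BS}. A complete manifold $M$ with boundary $\pM=N_0\sqcup N_1$ is \emph{essentially cylindrical} if, for some compact set $K$, there is an isometry $M\setminus K\simeq[0,\varepsilon]\times N$ taking $N_0\setminus K$ to $\{0\}\times N$ and $N_1\setminus K$ to $\{\varepsilon\}\times N$. It is an \emph{almost compact essential support} of a strongly Callias-type operator $\DD$ if $K$ can be chosen so that $\DD$ is product on this cylinder.

Assume also that $\DD$ is product on a collar $[0,2r)\times\pM$. Its restriction to the boundary is written as $\AAA=\AAA_0\oplus(-\AAA_1)$, with $\AAA_i$ acting on $N_i$. The APS boundary condition is then $B=B_0\oplus B_1$, where
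\[
	B_0\ =\ H^{1/2}_{(-\infty,0)}(\AAA_0),\qquad B_1\ =\ H^{1/2}_{(-\infty,0)}(-\AAA_1).
\]
Let $(M',\DD')$ be a second pair with these properties. The operators are \emph{compatible} if the collars of $N_0$ and $N_1$ in $M$ are identified with the corresponding collars in $M'$, together with the graded Dirac bundles and the operators on them.

\begin{theorem}[Braverman--Shi]\label{T:main}
Let $\DD$ and $\DD'$ be compatible strongly Callias-type operators on even-dimensional essentially cylindrical manifolds $M$ and $M'$, which are their almost compact essential supports. Then both APS boundary value problems are Fredholm and
\begin{equation}\label{E:main}
	\ind\DD^+_{B_0\oplus B_1}\ -\ \int_M\AS(\DD^+)
	\ =\
	\ind(\DD')^+_{B_0\oplus B_1}\ -\ \int_{M'}\AS\big((\DD')^+\big).
\end{equation}
Moreover, this number is determined by $\AAA_0$ and $\AAA_1$.
\end{theorem}

We prove the theorem by closing up $M$ and $M'$ with one and the same cap.

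\subsection{The cap}\label{SS:cap}
Let $Y$ be a second copy of $M$. Equip it with the bundle $E$ with the opposite grading, the same connection, the Clifford multiplication $-c$, and the potential $-\Psi$. The resulting operator $-\DD$ is of strongly Callias type. Set
\[
	Z'\ :=\ M'\cup_{\pM}Y,
\]
and glue the bundles by $\gamma:=c(dt)$, where $t$ is the inward collar coordinate on $M'$. The map $\gamma$ is unitary, odd and parallel, and
\[
	\gamma\big(-c(\eta)\big)\gamma^{-1}=c(\eta)\quad(\eta\in T^*\pM),\qquad
	\gamma(-\Psi)\gamma^{-1}=\Psi,\qquad
	\gamma(-\gamma)\gamma^{-1}=c(-dt).
\]
Since the inward coordinate on $Y$ is $-t$, these identities say that all the structures match and are product on $(-2r,2r)\times\pM$. We obtain a strongly Callias-type operator on the complete manifold $Z'$, which has no boundary.

This operator is locally product at infinity. To see this, let $\xi$ be the differential of the axial coordinate on the cylinder of $M'$, and minus the differential of the axial coordinate on the cylinder of $Y$. Both forms are parallel, have unit length, and are conormal to $\pM$. Both point into $M'$ along $N_0$ and into $Y$ along $N_1$. So, outside of a compact set, $\xi=dt$ on both sides of $N_0$ and $\xi=-dt$ on both sides of $N_1$. The product neighborhoods required in Definition~\ref{D:locprod} are provided by the collar at the points of $\pM$, and by the two cylinders at all other points.

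\subsection{Proof of Theorem~\ref{T:main}}\label{SS:prmain}
Apply Propositions~\ref{P:splitting} and~\ref{P:index} to $Z'=M'\cup Y$. They show that $(\DD')^+_{B_0\oplus B_1}$ and $P_{Y_r}$ are Fredholm, and that the sum of their indices is $\int_{M'}\AS+\int_Y\AS$. Hence
\begin{equation}\label{E:cap}
	\ind(\DD')^+_{B_0\oplus B_1}\ -\ \int_{M'}\AS\ =\ \int_Y\AS\ -\ \ind P_{Y_r}.
\end{equation}
The right hand side involves only $Y$ and the common collar. Since $\DD$ is compatible with itself, \eqref{E:cap} also holds with $(M,\DD)$ in place of $(M',\DD')$. This proves \eqref{E:main}.

For the last assertion it suffices to note that $\AAA$ determines all the data on a collar. The bundle $E^-$ is identified with $E^+$ by $c(dt)$. The symbol of $\AAA$ gives the metric of $\pM$ and the maps $\sigma(\eta):=-c(dt)c(\eta)$. The identity $[\AAA,\sigma(\eta)]_+=-2\n_\eta+\sum_i\sigma(e_i)\sigma(\n_{e_i}\eta)$, where $\{e_i\}$ is an orthonormal frame on $\pM$, gives the connection. Then $\AAA-A=-c(dt)\Psi$ gives the potential. So two operators with the same restriction to the boundary are compatible for small $r$. \hfill$\square$

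\begin{remark}\label{R:torus}
Compatibility does not force the cylinders of $M$ and $M'$ to identify the ends of $N_0$ and $N_1$, or the bundles over them, in the same way. Hence at infinity $Z'$ may be a mapping torus rather than the product $S^1\times N$ on which the reflection argument of \cite[Lemma~3.8]{BS} is carried out. Definition~\ref{D:locprod} covers both cases.
\end{remark}

\begin{remark}\label{R:odd}
The same proof gives the odd-dimensional theorem, \cite[Theorem~7.5]{BSodd}, which was obtained there from the Callias index theorem. If $\dim Z$ is odd, then on each ball $O_i$ of Subsection~\ref{SS:prindex} the Clifford volume element is an odd unitary bundle map commuting with $\DD=D$. By \eqref{E:locality}, $\str f_s(\DD)(x,x)=0$ on $L$. So Proposition~\ref{P:index} and Theorem~\ref{T:main} hold with $\AS=0$.
\end{remark}

\end{document}
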